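# Uniform Pricing for Correlated Valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much revenue a multi-product seller loses by charging one price when valuations are correlated across items. The loss is unbounded in general, even if every marginal distribution is regular. We show that a joint form of regularity, the generalized concavity condition of Caplin and Nalebuff, removes this obstacle however strong the correlation is. First, we consider one customer. For any number of items, a uniform price at the median of her highest valuation earns at least 1/4 of the revenue of the optimal randomized mechanism, and this is tight for that price. For unit-demand customers the guarantee extends to independent groups of correlated items, and hence to independent regular valuations. A guarantee of 1/8 holds for every sum of independent regular components. The concavity exponent is sharp: for any weaker exponent, the gap is linear in the number of items. Next, we consider many unit-demand customers with jointly regular valuations. Item prices plus one surcharge per customer earn at least 1/6 of the optimal Bayesian auction revenue, in any fixed arrival order. Our proofs use the localization theorem of convex geometry to reduce multi-dimensional screening to screening on a line.

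*Key words:* unit-demand pricing, uniform pricing, correlated valuations, mechanism design, localization

## 1. Introduction

In a multi-product pricing problem, a seller knows the distribution of a customer's valuations for $n$ items and must decide what to offer. The simplest policy charges one *uniform* price for whatever the customer selects. The seller could instead price each item separately or, most generally, post a menu of lotteries over items. A central question is how much revenue the simplest policy gives up.

For independent valuations much is known. If the customer is unit-demand and each valuation is regular, a uniform price is within a factor 2.62 of the best item pricing (Alaei et al. 2019, Jin et al. 2019). Item pricing is in turn within a factor 3 of the best menu of lotteries (Jin and Lu 2024). Cui et al. (2026) recently showed that the first factor falls to about 1.43 for *min-buying* customers, who take the cheapest acceptable item.

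Valuations for related products, however, are seldom independent. Products share features, and a customer's income affects what she will pay for all of them. Under arbitrary correlation, lotteries can earn infinitely more than item prices (Briest et al. 2015, Hart and Nisan 2019). Existing guarantees therefore restrict the dependence. For example, they assume a common base value (Chawla et al. 2015), weak interactions (Cai and Oikonomou 2021), or symmetric items with min-buying customers (Cui et al. 2026).

This paper restricts the shape of the joint distribution instead. We call a density $f$ on $\mathbb R^n$ *jointly regular* if $f^{-1/(n+1)}$ is convex. Caplin and Nalebuff (1991) used this condition to prove that price equilibria exist in differentiated markets. It allows asymmetric items, correlation of either sign and any strength, and tails so heavy that expected welfare is infinite. We show that it suffices for a single price to compete with every mechanism.

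### 1.1. Our Contributions

1. **One customer.** Let $M$ be the customer's value for her favorite allocation. For jointly regular valuations we prove that the optimal revenue satisfies
$$\mathcal R_{OPT}\le \frac{p}{\Pr(M\le p)}$$
at every price $p$, and that this inequality is tight. Pricing at the median of $M$ is therefore a 4-approximation (cf. Theorem 1). For unit-demand customers the same inequality holds for independent groups of items. For arbitrary sums of independent regular components, the median price is an 8-approximation (cf. Theorem 2).

2. **A sharp threshold.** Joint regularity is the case $s=-1$ in Borell's hierarchy of $s$-concave distributions. For every $s<-1$, item pricing can earn $\Omega(n)$ times as much as uniform pricing (cf. Theorem 3). Thus uniform pricing has a guarantee independent of $n$ over the $s$-concave distributions if and only if $s\ge-1$.

3. **Many customers.** With one unit of each item and many unit-demand customers, deterministic static prices earn $1/6$ of the optimal Bayesian auction revenue under joint regularity. They earn $1/8$ when each customer has independent groups of items (cf. Theorem 4). A two-part tariff with rationing earns $1/6$ under joint regularity and any downward-closed demand constraints (cf. Theorem 5).

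The results also improve the bounds we know of in the classical model of independent regular valuations. There, published results combine to give a factor of about 4.27 for uniform pricing against lotteries, which Theorem 1 lowers to 4. With many unit-demand customers, Theorem 4 gives a factor of 8. The bound of Cai et al. (2016), which does not need regularity, is 24.

### 1.2. Literature Review

**Pricing with Independent Valuations.** Chawla et al. (2010) relate unit-demand pricing to single-item auctions. Chawla et al. (2015) and Cai et al. (2016) bound the revenue of lotteries by the optimal single-item auction revenue plus the expected second-highest valuation. For regular valuations these terms are at most 2.62 and $\pi^2/6$ times the uniform-pricing revenue (Jin et al. 2019, 2020), which gives the figure 4.27 above. Chawla and Miller (2016) and Cai and Zhao (2017) approximate optimal auctions by two-part tariffs. The mechanisms in Section 4 have the same general form, but our upper bound does not need independent items.

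**Pricing with Correlated Valuations.** Chawla et al. (2015) and Bateni et al. (2015) obtain constant factors when correlation comes from a common base value. For Markov random fields, the guarantees of Cai and Oikonomou (2021) and Livanos et al. (2024) weaken as the dependence grows. Armstrong (1996) and Haghpanah and Hartline (2014) solve particular screening problems exactly by splitting the type space into explicit paths. We also reduce to one dimension, but our lines come from an existence theorem and require no monotonicity assumptions.

**Generalized Concavity and Localization.** The theory of $s$-concave measures is due to Borell (1974, 1975). Ewerhart (2013) relates it to the regularity condition of Myerson (1981) in one dimension. Localization is due to Lovász and Simonovits (1993), and we use the version of Fradelizi and Guédon (2004). Guédon (1999) applied it to the tails of norms. For $s>-1$, such tail bounds already show that the median price earns an $s$-dependent fraction of welfare. That fraction vanishes as $s\downarrow-1$, so the regular case must use the incentive constraints. To our knowledge, localization has not previously been applied to the revenue of a mechanism.

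### 1.3. Paper Outline

Section 2 gives the model and the tools we cite. Section 3 treats one customer, Section 4 treats many customers, and Section 5 concludes. Appendices A and B contain the omitted example and proofs.

## 2. Model and Preliminaries

A seller offers $n$ items to a customer with random valuations $V\in\mathbb R^n_+$. The feasible randomized allocations form a polytope $X\subset\mathbb R^n_+$ containing $0$. A customer of type $v$ who receives $x$ and pays $\pi$ has utility $v\cdot x-\pi$.

She is *unit-demand* if $X=\{x\ge0:\sum_jx_j\le1\}$ and *additive* if $X=[0,1]^n$. General valuations over bundles fit the unit-demand case by treating each bundle as an item.

A *mechanism* is a pair of Borel maps $x(v)\in X$ and $\pi(v)\in\mathbb R$, defined on the support of $V$, such that for all types $v,v'$,
$$u(v):=v\cdot x(v)-\pi(v)\ \ge\ \max\{0,\ v\cdot x(v')-\pi(v')\}.$$
These constraints bound $\pi$ from below, so $\mathbb E[\pi(V)]$ is well defined. Its supremum over mechanisms is $\mathcal R_{OPT}$.

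A *uniform price* $p$ lets the customer choose any allocation for $p$. Let $M(v):=\max_{x\in X}v\cdot x$, and write $M$ for $M(V)$. Then
$$\mathcal R_{UP}(p):=p\Pr(M\ge p),\qquad \mathcal R_{UP}:=\sup_p\mathcal R_{UP}(p).$$
For an additive customer this is the revenue from selling the grand bundle.

For a unit-demand customer, let $\mathcal R_{DP}\le\mathcal R_{OPT}$ be the optimal revenue from item prices. At any item prices a min-buying customer pays at most what a utility maximizer pays, and at a uniform price she pays the same. Our uniform-pricing guarantees therefore hold for min-buying customers too.

We write $\mathbb E[Z;A]$ for $\mathbb E[Z\mathbf 1_A]$.

### 2.1. Preliminaries

A scalar $T\ge0$ is *regular* if $G(t):=1/\Pr(T\ge t)\in[1,\infty]$ is convex on $[0,\infty)$. This is a standard restatement of Myerson's condition. The support of a regular scalar is an interval.

Since $G(0)=1$, convexity gives $G(t'')-1\le (t''/t')G(t')$ for $0<t''<t'$. Rearranging and letting $t''\downarrow t$ yields
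$$t'\Pr(T\ge t')\Pr(T\le t)\le t\Pr(T>t),\qquad 0\le t<t'.\tag{1}$$

Regular marginals alone give no guarantee, as the following standard example shows.

**Example 1 (Regular Marginals).** Let $\Pr(T\ge t)=1/t$ for $t\ge1$, and let a unit-demand customer have $V_j=\min\{T,4^j\}$. Each $V_j$ is regular, and $\mathcal R_{UP}\le1$.

Price item $j$ at $4^j/2$. If $4^j\le T<4^{j+1}$, the customer prefers item $j$ to every cheaper item, so she pays at least $4^j/2$. This event has probability $\frac34 4^{-j}$. Hence $\mathcal R_{DP}\ge3n/8$. ∎

**Definition 1 (Joint Regularity).** For $s<0$, a distribution $\mu$ on $\mathbb R^n$ is *$s$-concave* if
$$\mu(\lambda A+(1-\lambda)B)\ge\big(\lambda\mu(A)^s+(1-\lambda)\mu(B)^s\big)^{1/s}$$
for all $\lambda\in(0,1)$ and all compact sets $A,B$ of positive measure. It is *jointly regular* if it is $(-1)$-concave.

We use two facts from Borell (1974, 1975).

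- An $s$-concave distribution has convex support. It remains $s$-concave under affine maps and under conditioning on a convex set.
- If a density $f$ on $\mathbb R^d$ is such that $f^{-1/(d-1/s)}$ is convex, with value $+\infty$ where $f=0$, then its distribution is $s$-concave.

Every log-concave distribution is jointly regular. Examples include uniform distributions on convex sets and Gaussians with any covariance matrix, conditioned on $\mathbb R^n_+$. Multivariate Student distributions with at least one degree of freedom, conditioned in the same way, are also jointly regular. So are the valuations in log-concave models with a random price coefficient (see Example 2 in Appendix A).

A vector of independent regular scalars need not be jointly regular. The next definition covers both cases.

**Definition 2 (Components, Blocks and Factors).** A *regular component* is a random vector in $\mathbb R^n_+$ that is jointly regular, or that equals $a+Td$ for fixed vectors $a,d\ge0$ and a regular scalar $T$.

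- $V$ is *block regular* if the items can be partitioned into independent blocks, with the valuations in each block forming a regular component.
- $V$ follows a *regular factor model* if it is a finite sum of independent regular components.

Our main tool is the following case of Theorems 1 and 2 of Fradelizi and Guédon (2004).

**Lemma 1 (Localization).** *Let $\mu$ be a $(-1)$-concave distribution on a compact convex set $K\subset\mathbb R^n$, and let $f,g:K\to\mathbb R$ be bounded and upper semicontinuous. There is a $(-1)$-concave distribution $\nu$, supported on a segment or a point of $K$, such that $\int f\,d\nu\ge\int f\,d\mu$ and $\int g\,d\nu\ge\int g\,d\mu$.*

## 3. Uniform Pricing vs. Optimal Mechanisms

### 3.1. Uniform Pricing Guarantees for Jointly Regular Valuations

**Theorem 1 (Jointly Regular and Block Regular Valuations).** *Suppose that $V$ is jointly regular and $X$ is arbitrary, or that $V$ is block regular and the customer is unit-demand. Then for every $p>0$ with $\Pr(M\le p)>0$,*
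$$\mathcal R_{OPT}\le\frac{p}{\Pr(M\le p)}.\tag{2}$$
*In particular, every median $p$ of $M$ satisfies $\mathcal R_{UP}(p)\ge\frac14\mathcal R_{OPT}$. Both inequalities are tight.*

To use Theorem 1, the seller needs only one quantile of one scalar, and need not learn the correlation structure. Indeed, (2) shows that the $q$-quantile of $M$ earns at least $q(1-q)\mathcal R_{OPT}$. Averaging over $q$, a price equal to a single independent sample of $M$ earns at least $\mathcal R_{OPT}/6$. This is a multi-item counterpart of the single-sample guarantee of Dhangwatnotai et al. (2015).

### 3.2. Proof of Theorem 1

Once a mechanism is fixed, its revenue and the probability $\Pr(M\le p)$ are both linear in the distribution. Lemma 1 moves the distribution onto a line without decreasing either one, and the incentive constraints still hold on that line. We therefore first prove a bound on a line (cf. Lemma 2). We then lift it to a regular component (cf. Lemma 3) and combine independent blocks (cf. Lemma 4).

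Section 4 will need production costs, so we include them now. Fix costs $c\in\mathbb R^n_+$ and a fee $m\ge0$. Define the *surplus*
$$S(v):=\max_{x\in X}(v-c)\cdot x,$$
and let $x^*(v)$ be a maximizing vertex, with ties broken in a fixed order. A tariff that charges cost plus the fee collects
$$Y(v):=\big(m+c\cdot x^*(v)\big)\mathbf 1\{S(v)>m\}.$$
The *profit* of a mechanism is $\Pi(v):=\pi(v)-c\cdot x(v)$, and $\Pi(v)\le S(v)$ because $u(v)\ge0$.

We will compare $Y$ with two kinds of test function:

- **(H1)** $H=(\Pi-m)^+$, for an arbitrary mechanism;
- **(H2)** $H=\ell\,\mathbf 1\{S>\ell\}$, when $c=0$ and $0<m<\ell$.

In both cases $0\le H\le S$, and $H=0$ wherever $S\le m$.

#### 3.2.1. Bound on a Line

**Lemma 2 (Bound on a Line).** *Let $T$ be regular with values in a closed interval $J\subseteq[0,\infty)$. Let $a\in\mathbb R^n_+$ and $d\in\mathbb R^n$, and suppose $v(t):=a+td$ is a type for every $t\in J$. Suppose $\rho:=\Pr(S(v(T))\le m)>0$, and let $r:=\sup\{t\in J:S(v(t))\le m\}$. Then for either test function,*
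$$\rho\,\mathbb E[H(v(T));\,T>r]\le\mathbb E[Y(v(T));\,T>r].$$

*Proof of Lemma 2.* We write $S(t)$ for $S(v(t))$, and likewise for other functions. We may assume $\Pr(T>r)>0$. Then $r\in J$, $S(r)=m$, and $S(t)>m$ for $t>r$.

Since $\Pr(T\le r)\ge\rho$, inequality (1) gives
$$\rho\,t'\Pr(T\ge t')\le t\Pr(T>t),\qquad r\le t<t'.\tag{3}$$
Taking $t=r$ shows that $r>0$.

*Case (H2).* For $t>r$ we have $v(t)\le(t/r)v(r)$ in every coordinate, because $a\ge0$. Hence $S(t)\le tm/r$. So $T>r$ and $S(T)>\ell$ together imply $T>r\ell/m$. Applying (3) with $t=r$ and $t'=r\ell/m$ gives
$$\rho\,\ell\Pr(T>r,\ S(T)>\ell)\le m\Pr(T>r),$$
as required.

*Case (H1).* Let $\beta(t):=d\cdot x(t)$ and $\gamma(t):=d\cdot x^*(t)$. By the incentive constraints, $u$ is convex on $J$ with subgradient $\beta$. Similarly, $S$ is convex with subgradient $\gamma$. Both slopes are bounded and non-decreasing, and $\gamma(t)>0$ for $t>r$. For $z>0$ define
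$$\tau(z):=\inf\{t\in J:t>r,\ \beta(t)>z\},\qquad \eta(z):=\inf\{t\in J:t>r,\ \gamma(t)>z\},$$
with $\inf\emptyset=\infty$.

We first bound the profit at a fixed $t>r$. For every $t'\in[r,t]$,
$$(v(t)-c)\cdot x(t)\le S(t')+\beta(t)(t-t').\tag{4}$$
If $\beta(t)\le0$, taking $t'=r$ gives $\Pi(t)\le m$.

If $\beta(t)>0$, take $t'=\min\{t,\eta(\beta(t))\}$. The right side of (4) becomes
$$m+\int_r^t\min\{\gamma(w),\beta(t)\}\,dw=m+\int_0^{\beta(t)}(t-\eta(z))^+\,dz.$$
Because $u$ is convex and non-negative, we also have
$$u(t)\ge\int_r^t\beta(w)^+\,dw=\int_0^{\beta(t)}(t-\tau(z))\,dz.$$
Here $\tau(z)\le t$ for all $z<\beta(t)$. Now $\Pi(t)=(v(t)-c)\cdot x(t)-u(t)$, and $(t-\eta)^+-(t-\tau)\le(\tau-\eta)^+$ whenever $\tau\le t$. Thus, for either sign of $\beta(t)$,
$$(\Pi(t)-m)^+\le\int_{\{z:\ \eta(z)<\tau(z)\le t\}}\tau(z)\,dz.$$

Take expectations, and apply (3) for each $z$ with $t=\eta(z)$ and $t'=\tau(z)$. This gives
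$$\rho\,\mathbb E[(\Pi(T)-m)^+;T>r]\le\int_{\{z:\ \eta(z)<\infty\}}\eta(z)\Pr(T>\eta(z))\,dz=\mathbb E\int_{\{z:\ \eta(z)<T\}}\eta(z)\,dz.$$

It remains to bound the inner integral. If $\eta(z)<t$, then $t>r$ and $z<\gamma(t)$. Moreover, for $t>r$,
$$\int_0^{\gamma(t)}(t-\eta(z))\,dz=\int_r^t\gamma(w)\,dw=S(t)-m.$$
Since $S(t)=(a-c)\cdot x^*(t)+t\gamma(t)$, it follows that
$$\int_0^{\gamma(t)}\eta(z)\,dz=m+t\gamma(t)-S(t)=m+(c-a)\cdot x^*(t)\le Y(t).$$
The last step uses $a\ge0$. ∎

#### 3.2.2. Reduction to a Line

**Lemma 3 (Bound for a Regular Component).** *Suppose $V$ is a regular component and $\rho:=\Pr(S(V)\le m)>0$. Then for either test function,*
$$\rho\,\mathbb E[H(V)]\le\mathbb E[Y(V)].\tag{5}$$

*Proof of Lemma 3.* If $V=a+Td$ with $a,d\ge0$, then $S(a+td)$ is non-decreasing in $t$. So $H$ vanishes for $t\le r$, and (5) follows from Lemma 2.

Next suppose $V$ is jointly regular and supported on a segment $[a,b]$ of types. If $V$ is constant, then $\rho>0$ forces $H(V)=0$. Otherwise write $V=a+T(b-a)$ with $T\in[0,1]$. Definition 1, applied to subsegments that contain $b$, shows that $T$ is regular. By symmetry, $1-T$ is regular.

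Since $S$ is convex, the set $\{S\le m\}$ is a subsegment, and $H$ vanishes on it. Apply Lemma 2 starting from $a$, and again starting from $b$. These two applications cover the two sides of the subsegment, and adding them gives (5).

Finally, let $V$ be any jointly regular vector. Fix $\rho'\in(0,\rho)$ and $\epsilon>0$. Let $K$ be the intersection of the support with $[0,L]^n$, and let $\mu$ be the distribution of $V$ conditioned on $K$. Then $\mu$ is jointly regular, and $\mu(S\le m)\ge\rho'$ for large $L$.

The function $f:=\mathbf 1\{S\le m\}$ is upper semicontinuous. The function $g:=\rho'H-Y$ is bounded and Borel on $K$. By Lusin's theorem, $g$ restricts to a continuous function on a compact set of measure arbitrarily close to one. Let $\tilde g$ equal $g$ on such a set and $\inf_Kg$ elsewhere. Then $\tilde g$ is upper semicontinuous and $\tilde g\le g$, and we can ensure that $\int\tilde g\,d\mu\ge\int g\,d\mu-\epsilon$.

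Lemma 1 now gives a jointly regular $\nu$ on a segment or a point of $K$, with
$$\nu(S\le m)\ge\rho'\qquad\text{and}\qquad\int g\,d\nu\ge\int g\,d\mu-\epsilon.$$
The segment case shows that $\int g\,d\nu\le0$. Since $\epsilon$ is arbitrary, $\int g\,d\mu\le0$, and so $\rho'\,\mathbb E[H(V);V\in K]\le\mathbb E[Y(V)]$. Letting $L\to\infty$ and $\rho'\uparrow\rho$ proves (5). ∎

Now set $c=0$ and $m=p$, so that $S=M$ and $\mathbb E[Y]=p(1-\rho)$. In terms of the odds $o:=(1-\rho)/\rho$, Lemma 3 states that
$$\mathbb E[(\pi(V)-p)^+]\le p\,o\qquad\text{and}\qquad\Pr(M>t)\le\frac{p\,o}{t}\quad\text{for }t>p.\tag{6}$$
The first bound gives $\mathbb E[\pi(V)]\le p(1+o)=p/\rho$. This proves (2) for jointly regular valuations.

#### 3.2.3. Combining Independent Blocks

Suppose the customer is unit-demand and $V$ is block regular. Let $S_g$ and $Y_g$ be the surplus and the tariff payment when only block $g$ is offered, so that $S=\max_gS_g$. Let $q_g:=\Pr(S_g>m)$.

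The next lemma restricts a mechanism to one block at a time, following the marginal-mechanism idea of Hart and Nisan (2017).

**Lemma 4 (Independent Blocks).** *Suppose $q_g<1$ for all $g$, and let $b_g:=\mathbb E[Y_g]/(1-q_g)$. Every mechanism satisfies*
$$\mathbb E[\Pi(V)]\le m+\sum_gb_g+\sum_{g<h}\int_m^\infty\Pr(S_g>t)\Pr(S_h>t)\,dt.$$

*Proof of Lemma 4.* Let $W_g:=\max\{m,\max_{h\ne g}S_h\}$, and fix the valuations $v_{-g}$ outside block $g$. Add to block $g$ a dummy item with value $m$ and cost $0$. The enlarged block is still a regular component. Its value of $q_g$ and its tariff payment $Y_g$ are unchanged.

Write $|x_g|$ for the total allocation probability within block $g$. Define a mechanism for the enlarged block that allocates $(x_g,1-|x_g|)$ and charges
$$\pi-v_{-g}\cdot x_{-g}+m(1-|x_g|).$$
Every report gives every type the same utility as before, so the incentive and participation constraints hold. The profit of this mechanism is
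$$\Pi'=\Pi-(v_{-g}-c_{-g})\cdot x_{-g}+m(1-|x_g|)\ge\Pi-(W_g-m)(1-|x_g|).$$
Hence $\Pi'-m\ge\Pi-W_g$. Lemma 3 and independence give $\mathbb E[(\Pi-W_g)^+]\le b_g$.

Finally, the following inequalities hold pointwise:
$$\Pi\le\min_gW_g+\sum_g(\Pi-W_g)^+,\qquad \min_gW_g\le m+\sum_{g<h}(\min\{S_g,S_h\}-m)^+.$$
Taking expectations completes the proof. ∎

Set $c=0$, $m=p$ and $o_g:=q_g/(1-q_g)$, so that $b_g=p\,o_g$. By the second bound in (6),
$$\int_p^\infty\Pr(S_g>t)\Pr(S_h>t)\,dt\le\int_p^\infty\frac{p^2o_go_h}{t^2}\,dt=p\,o_go_h.\tag{7}$$
Lemma 4 therefore gives
$$\mathcal R_{OPT}\le p\Big(1+\sum_go_g+\sum_{g<h}o_go_h\Big)\le p\prod_g(1+o_g)=\frac p{\Pr(M\le p)}.$$
This proves (2) for block regular valuations.

At a median $p>0$ we have $\mathcal R_{OPT}\le2p$ and $\mathcal R_{UP}(p)\ge p/2$, which gives the factor 4. If $0$ is a median, letting $p\downarrow0$ in (2) gives $\mathcal R_{OPT}=0$.

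#### 3.2.4. Tightness of Theorem 1

Fix $\rho\in(0,1)$ and $\epsilon\in[0,1)$, and let $o=(1-\rho)/\rho$. Let $T$ have density $(1+t)^{-2}$ on $[0,\infty)$, and consider a unit-demand customer with $V=(1-\epsilon,\ oT)$. This vector is jointly regular, and $\Pr(M\le1)=\rho$.

For $L>1$, the item prices $(1-\epsilon,L)$ earn
$$1-\epsilon+(L-1+\epsilon)\frac{o}{o+L},$$
which tends to $1/\rho-\epsilon$ as $L\to\infty$. With $\epsilon=0$, (2) therefore holds with equality at $p=1$. With $\rho=1/2$ and $\epsilon>0$, the unique median price is $1$ and earns $1/2$, while $\mathcal R_{OPT}\ge2-\epsilon$. This completes the proof of Theorem 1. ∎

### 3.3. Uniform Pricing Guarantees for Regular Factor Models

The components of a block regular vector affect disjoint sets of items. We now let them overlap. An important example is the linear model $V_j=\sum_gA_{jg}T_g$. Here the $T_g$ are independent regular values for product features, and $A$ is any non-negative matrix.

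**Theorem 2 (Regular Factor Models).** *Suppose $V$ follows a regular factor model and $X$ is arbitrary. Then every median $p$ of $M$ satisfies $\mathcal R_{UP}(p)\ge\frac18\mathcal R_{OPT}$.*

The guarantee does not depend on the number of factors or on how they overlap. The proof adds the components one at a time and restarts whenever their combined value exceeds $p$. There is at most one restart in expectation, and (6) controls the components that cause restarts. The argument is in the spirit of the core–tail analysis of Rubinstein and Weinberg (2018).

### 3.4. Uniform Pricing Beyond Joint Regularity

The class of $s$-concave distributions grows as $s$ decreases. Our next result shows that the guarantee cannot be extended past $s=-1$.

**Theorem 3 (Weaker Concavity).** *For every $s<-1$ and every $n$, there is an $s$-concave distribution of unit-demand valuations with $\mathcal R_{UP}\le1$ and $\mathcal R_{DP}\ge n/32$.*

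Since $\mathcal R_{DP}\le n\mathcal R_{UP}$ always holds, the worst-case gap between item pricing and uniform pricing jumps from at most 4 to $\Theta(n)$. The construction is a smoothed form of Example 1. Each valuation grows slightly more slowly beyond its own scale, and any slack in the exponent accommodates $n$ such slowdowns.

## 4. Posted Prices vs. Optimal Auctions

We now suppose that the seller has one unit of each item and faces $k$ customers with independent valuation vectors $V_1,\dots,V_k$. Each customer's valuations may be correlated across items. To avoid ties, we assume throughout this section that each $V_i$ has a density on $\mathbb R^n$.

Let $\mathcal R_{BIC}$ be the supremum of revenue over all randomized auctions that are Bayesian incentive compatible and interim individually rational.

### 4.1. Unit-Demand Customers

**Theorem 4 (Many Unit-Demand Customers).** *Suppose the customers are unit-demand and each $V_i$ is block regular. There are base prices $c_j\ge0$ and surcharges $m_i\ge0$ such that offering each unsold item $j$ to customer $i$ at price $c_j+m_i$ earns at least $\frac18\mathcal R_{BIC}$, for every fixed arrival order. If each $V_i$ is jointly regular, these prices earn at least $\frac16\mathcal R_{BIC}$.*

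The mechanism is deterministic, has dominant strategies, and is described by $n+k$ numbers. The base prices account for scarcity. Given the base prices, each surcharge is the median of that customer's surplus, as in Theorem 1.

### 4.2. Proof of Theorem 4

We treat the base prices as costs and bound each customer's contribution separately. We then choose the base prices by a fixed-point argument, as Correa et al. (2022) do for welfare. The final accounting follows Feldman et al. (2015).

#### 4.2.1. Bound on the Optimal Auction

For $c\ge0$, let $S_i$ be the surplus of customer $i$. Define
$$m_i:=\min\{t\ge0:\Pr(S_i\le t)\ge\tfrac12\},\qquad y_{ij}:=\mathbb E[x^*_{ij};\,S_i>m_i],\qquad y_j:=\sum_iy_{ij}.$$
Let $Y_i$ be her tariff payment with fee $m_i$. Since $S_i$ has no atoms on $(0,\infty)$,
$$m_i=2m_i\Pr(S_i>m_i).\tag{8}$$

These quantities are continuous in $c$. Indeed, $S_i$ is Lipschitz in $c$ uniformly over types, so $m_i$ is Lipschitz in $c$. Also, for almost every $v$, the numbers $(v-c)\cdot x-m_i$ over the non-zero vertices $x$ are distinct and non-zero. The choice of such a type under the tariff is locally constant in $c$, so $y_{ij}$ is continuous by dominated convergence.

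The following consequence of Lemmas 3 and 4 is proved in Appendix B.

**Lemma 5 (Profit Bound).** *Every single-customer mechanism for customer $i$ has expected profit at most $m_i+2\theta\,\mathbb E[Y_i]$. Here $\theta=1$ if $V_i$ is jointly regular, and $\theta=1.7$ if $V_i$ is block regular and the customer is unit-demand.*

In any auction, a customer's interim allocation and payment form a single-customer mechanism. Each item is allocated with probability at most one. Lemma 5 therefore gives, for every $c\ge0$,
$$\mathcal R_{BIC}\le\sum_jc_j+\sum_im_i+2\theta\sum_i\mathbb E[Y_i].\tag{9}$$

#### 4.2.2. Choice of Base Prices

Let $\Phi_j(c):=\sum_i(c_j+m_i)y_{ij}$, the revenue that item $j$ would earn with unlimited supply. The map $\Phi$ is continuous. Each $\Phi_j$ is at most the sum $L$ of the customers' optimal single-customer revenues, which is finite by Theorem 1.

Brouwer's theorem gives $c\in[0,L]^n$ with $\Phi(c)=c$. At this point,
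$$\sum_im_iy_{ij}=c_j(1-y_j),\qquad\sum_i\mathbb E[Y_i]=\sum_jc_j.\tag{10}$$
By (8), $\sum_im_i=2\sum_{i,j}m_iy_{ij}$. Substituting into (9) gives
$$\mathcal R_{BIC}\le\sum_jc_j\,(3+2\theta-2y_j).\tag{11}$$

#### 4.2.3. Revenue of the Posted Prices

Let $A_{ij}$ be the event that, at her posted prices, customer $i$ prefers $j$ among all $n$ items and gets positive utility from it. Then $\Pr(A_{ij})=y_{ij}$.

Let $z_j$ be the probability that item $j$ is eventually sold. It is sold whenever some $A_{ij}$ occurs, so
$$1-z_j\le\prod_i(1-y_{ij})\le e^{-y_j}.$$

Item $j$ is available to customer $i$ with probability at least $1-z_j$, independently of $V_i$. If it is available and $A_{ij}$ occurs, she buys it. Counting base prices and surcharges separately and using (10), the revenue is at least
$$\sum_j\Big(c_jz_j+(1-z_j)\sum_im_iy_{ij}\Big)=\sum_jc_j\big(1-y_j(1-z_j)\big)\ge\sum_jc_j\big(1-y_je^{-y_j}\big).$$

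By (11), it remains to check that for $y\ge0$,
$$5-2y\le6(1-ye^{-y})\qquad\text{and}\qquad 6.4-2y\le8(1-ye^{-y}).$$
We use $e^y\ge1+y+y^2/2$, and for the second inequality also $y^3\ge y^2-y/4$. These give
$$(1+2y)e^y-6y\ge1-3y+2.5y^2,\qquad(1.6+2y)e^y-8y\ge1.6-4.65y+3.8y^2.$$
Both quadratics have negative discriminant and are therefore positive. This proves Theorem 4. ∎

### 4.3. General Demand Constraints

Suppose now that customer $i$ may receive any set in a downward-closed family $\mathcal F_i$, and values such sets additively. Her polytope $X_i$ is the convex hull of their indicator vectors. This includes additive customers and customers with cardinality or matroid constraints.

**Theorem 5 (General Demand Constraints).** *Suppose each $V_i$ is jointly regular. There is a Bayesian incentive compatible and interim individually rational mechanism that earns at least $\frac16\mathcal R_{BIC}$, using only anonymous item prices, one entry fee per customer, and random rationing.*

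The proof uses (9) with prices at which the expected demand for each item is at most $1/2$. It resolves conflicts by the rationing method of Alaei (2014).

## 5. Conclusion

Under joint regularity, one price earns a constant fraction of the optimal revenue for any number of items and any strength of correlation. Within Borell's hierarchy, this is the weakest condition for which such a guarantee holds. The same inequality yields simple posted prices for markets with many customers and limited supply.

Several questions remain. Our factor 4 is tight for the median price, but we have not determined the worst-case factor for the best uniform price. For block regular valuations it lies between the 2.62 of Jin et al. (2019) and 4. We do not claim that the constants in Theorems 2, 4 and 5 are tight. It would also be useful to extend Section 4 to overlapping factor models and to subadditive customers.

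## Appendix A. Omitted Examples

**Example 2 (Random Price Sensitivity).** Suppose item $j$ at price $p_j$ gives utility $U_j-\alpha p_j$, where $(U,\alpha)$ has a log-concave density $f$ on $\mathbb R^n_+\times(0,\infty)$. The valuations are $V=U/\alpha$.

The pair $(V,1/\alpha)$ has density $w^{-(n+2)}f(v/w,1/w)$ at $(v,w)$. Raising this to the power $-1/(n+2)$ gives $w\,g(v/w,1/w)$, where $g:=f^{-1/(n+2)}$ is convex. This is a perspective of $g$, so it is convex. Hence $(V,1/\alpha)$ is jointly regular, and so is its projection $V$.

If $\alpha$ is uniform on $(0,1)$ and independent of $U$, every valuation has infinite mean. Theorem 1 still bounds the optimal revenue by twice the median of $M$. ∎

## Appendix B. Omitted Proofs

### B.1. Omitted Proofs from Section 3

*Proof of Theorem 2.* It suffices to show that $\mathcal R_{OPT}\le4p$ for every $p>0$ with $\Pr(M\le p)\ge1/2$.

Write $V=\sum_gV^g$ as a sum of independent regular components. Let $M_g:=M(V^g)$, $q_g:=\Pr(M_g>p)$ and $o_g:=q_g/(1-q_g)$. The function $M(\cdot)$ is monotone and subadditive on $\mathbb R^n_+$. In particular $M_g\le M$, so $\prod_g(1-q_g)\ge1/2$. Therefore
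$$\sum_go_g+\sum_{g<h}o_go_h\le\prod_g(1+o_g)-1\le1.\tag{12}$$

Fix a mechanism, and let $\pi_g:=\pi(V)-(V-V^g)\cdot x(V)$. Conditional on the other components, $(x,\pi_g)$ is a mechanism for the type $V^g$, since all utilities are unchanged. By (6) and the calculation in (7),
$$\mathbb E[(\pi_g-p)^+]\le p\,o_g,\qquad\mathbb E[(\min\{M_g,M_h\}-p)^+]\le p\,o_go_h\quad(g\ne h).\tag{13}$$

Scan the components in order while keeping a running sum. If adding $V^g$ raises the value of $M(\cdot)$ at the running sum above $p$, call $g$ an *exit* and reset the sum to zero. Let $N$ be the number of exits.

At the start and after each exit, the remaining components are independent of the history. A further exit requires their sum to have value above $p$. By monotonicity this has probability at most $\Pr(M>p)\le1/2$. Thus $\Pr(N\ge l)\le2^{-l}$ for all $l$, and $\mathbb E[N]\le1$.

If $N=0$, then $\pi\le M\le p$. Otherwise, let $g^*$ be an exit with the largest $M_g$. The components that are not exits form at most $N+1$ runs, each of value at most $p$. By subadditivity,
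$$\pi\le\pi_{g^*}+M(V-V^{g^*})\le\pi_{g^*}+(N+1)p+\sum_{\text{exits }g\ne g^*}M_g.$$
Each of the $N-1$ terms in the last sum is at most $p+(\min\{M_g,M_{g^*}\}-p)^+$. So in both cases,
$$\pi\le(2N+1)p+\sum_g(\pi_g-p)^++\sum_{g<h}(\min\{M_g,M_h\}-p)^+.$$
Taking expectations and using (12) and (13) gives $\mathbb E[\pi]\le3p+p=4p$. ∎

*Proof of Theorem 3.* Let $\delta:=1+1/s\in(0,1)$, $\epsilon:=\delta/(2n)$ and $\kappa:=n+1-1/s=n+2-\delta$. For scales $t_1,\dots,t_n$, define
$$w_j(t):=t\,(1+t/t_j)^{-\epsilon}.$$
Its derivative is
$$w_j'(t)=(1-\epsilon)(1+t/t_j)^{-\epsilon}+\epsilon(1+t/t_j)^{-\epsilon-1},$$
so $w_j$ is increasing and concave. Also $w_j(t)/t\to0$ as $t\to\infty$. Starting from $t_1=1$, we can therefore choose $t_j\ge2t_{j-1}$ so large that $w_l(2t_j)<t_j/8$ for all $l<j$.

Let $T$ have density $t^{-2}$ on $[1,\infty)$. Set $V_j:=Z_jw_j(T)$, where the $Z_j$ are uniform on $[0,1]$ and independent of each other and of $T$.

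We first verify $s$-concavity. The vector $(T,V)\in\mathbb R^{n+1}$ has density $1/(t^2\prod_jw_j(t))$ on the convex set $\{t\ge1,\ 0\le v_j\le w_j(t)\}$. By Borell's criterion, it suffices to show that $g(t):=(t^2\prod_jw_j(t))^{1/\kappa}$ is convex. Its elasticity is
$$\xi(t):=\frac{tg'(t)}{g(t)}=\frac1\kappa\Big(n+2-\epsilon\sum_j\frac t{t+t_j}\Big).$$
We have $\xi-1\ge\delta/(2\kappa)$ and $t\xi'\ge-n\epsilon/(4\kappa)=-\delta/(8\kappa)$. Hence
$$t^2g''/g=\xi(\xi-1)+t\xi'>0.$$
So $(T,V)$ is $s$-concave, and so is its projection $V$.

We now compare revenues. Since $V_j\le T$ for all $j$, we have $\mathcal R_{UP}\le1$.

Price item $j$ at $t_j/8$. The events $E_j:=\{t_j\le T<2t_j,\ Z_j\ge1/2\}$ are disjoint, and $\Pr(E_j)=1/(4t_j)$. On $E_j$ we have $V_j\ge t_j/4$, so item $j$ gives utility at least $t_j/8$. Every cheaper item has value below $t_j/8$. The customer therefore pays at least $t_j/8$ on $E_j$. Summing over $j$ gives $\mathcal R_{DP}\ge n/32$. ∎

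### B.2. Omitted Proofs from Section 4

*Proof of Lemma 5.* We drop the index $i$, and note that $\rho:=\Pr(S\le m)\ge1/2$. If $V$ is jointly regular, Lemma 3 gives $\mathbb E[\Pi]\le m+2\mathbb E[Y]$.

For the block regular case we use Lemma 4 and its notation. Here $\rho=\prod_g(1-q_g)$, so $\sum_gq_g\le\ln2$. If block $g$ is the only block with surplus above $m$, then $Y=Y_g$. Therefore
$$\mathbb E[Y]\ge\sum_g\mathbb E[Y_g]\prod_{h\ne g}(1-q_h)=\rho\sum_gb_g\ge\frac12\sum_gb_g.$$

Next, for $t>0$, apply Lemma 3 to the mechanism that sells each item $j$ of block $g$ at price $c_j+m+t$. This gives
$$\Pr(S_g>m+t)\le\min\{q_g,\ b_g/t\}.$$

Consider two blocks $g$ and $h$. If one of $q_g,q_h,b_g,b_h$ is zero, their integral in Lemma 4 vanishes. Otherwise let $a_g:=b_g/q_g$ and $a_h:=b_h/q_h$, and assume $a_g\le a_h$. Their integral is at most
$$q_gq_h\int_0^\infty\min\Big\{1,\frac{a_g}t\Big\}\min\Big\{1,\frac{a_h}t\Big\}dt=q_gq_ha_g\Big(2+\ln\frac{a_h}{a_g}\Big)\le b_gq_h+b_hq_g,$$
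where we used $\ln z\le z-1$.

Summing over pairs gives at most $(\ln2)\sum_gb_g$. Lemma 4 now yields
$$\mathbb E[\Pi]\le m+2(1+\ln2)\,\mathbb E[Y],$$
and $1+\ln2<1.7$. ∎

*Proof of Theorem 5.* The definitions and bounds of Section 4.2.1 apply with $\theta=1$. Choose $L>0$ such that $\sum_i\Pr(V_{ij}\ge L)<1/2$ for every $j$. By Brouwer's theorem there is $c\in[0,L]^n$ with
$$c_j=\min\{L,\ (c_j+y_j(c)-\tfrac12)^+\}\qquad\text{for all }j.$$
Since $\mathcal F_i$ is downward closed, customer $i$ demands item $j$ only if $V_{ij}\ge c_j$. This rules out $c_j=L$. Hence $y_j\le1/2$, with equality whenever $c_j>0$. Together with (8), this gives
$$\sum_jc_j+\sum_im_i=2\sum_jc_jy_j+2\sum_im_i\Pr(S_i>m_i)=2\sum_i\mathbb E[Y_i].$$
By (9), $\mathcal R_{BIC}\le4\sum_i\mathbb E[Y_i]$.

The mechanism works as follows.

1. The customers simultaneously request sets from their families $\mathcal F_i$. A non-empty request by customer $i$ costs an entry fee of $\frac23m_i$.
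2. Requests are processed in index order. If customer $i$ requested item $j$ and it is still available, it is delivered at price $c_j$ with probability
$$\frac{2/3}{1-\frac23\sum_{i'<i}y_{i'j}}.$$

This probability is at most one because $y_j\le1/2$.

Suppose each customer $i$ requests $x_i^*$ if $S_i>m_i$, and requests nothing otherwise. By induction on $i$, item $j$ is available to customer $i$ with probability $1-\frac23\sum_{i'<i}y_{i'j}$, independently of her type and her request. So she receives each requested item with probability exactly $2/3$.

Her expected utility from a non-empty request $B$ is then
$$\frac23\Big(\sum_{j\in B}(v_{ij}-c_j)-m_i\Big).$$
The stated request maximizes her expected utility and makes it non-negative. The expected revenue is $\frac23\sum_i\mathbb E[Y_i]\ge\frac16\mathcal R_{BIC}$. ∎
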